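\documentclass[reqno,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\hE}{\hat{\mathcal E}}
\newcommand{\A}{\mathcal A}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{On the escape locus of polynomial endomorphisms of $\C^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the locus $\E_{k,d}$ of regular polynomial endomorphisms of
$\C^k$ of degree $d$ whose critical points all escape to infinity. For
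$k=1$, its maps have Cantor Julia sets, it is connected, and its monodromy
is the full automorphism group of the one-sided shift. We decide these
three statements for all $k,d\geq2$. The first two fail: $\E_{k,d}$ has
infinitely many components on which the filled Julia set is a Sierpi\'nski
carpet. The third, which is the theorem of Blanchard--Devaney--Keen, holds
on a distinguished component. The proofs use a partial compactification of
parameter space whose boundary contains dynamical systems in one variable.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $k\geq1$ and $d\geq2$. A polynomial map $f\colon\C^k\to\C^k$ of degree
$d$ is \emph{regular} if its homogeneous part of degree $d$ vanishes only
at the origin. Such a map extends holomorphically to $\mathbb P^k$ and has
topological degree $N:=d^k$. We write $\Poly_{k,d}$ for the space of these
maps, $C_f$ for the critical set of $f$, and $K_f$ for its \emph{filled
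Julia set}, the set of points with bounded orbit. The \emph{escape locus} is
$$
\E_{k,d}:=\{f\in\Poly_{k,d}:C_f\cap K_f=\emptyset\}.
$$

For $k=1$ the escape locus is known as the shift locus. Three basic
theorems describe it.
\begin{enumerate}
\item[(A)] The set $K_f$ is a Cantor set, on which $f$ is conjugate to the
full one-sided shift. This goes back to Fatou and Julia; see \cite{BDK}.
\item[(B)] The locus is connected; see \cite[Corollary 6.2]{DP}.
\item[(C)] Every automorphism of the one-sided shift is obtained by
following $K_f$ around a loop in the locus. This is due to
Blanchard--Devaney--Keen \cite{BDK}.
\end{enumerate}
Their proofs rest on plane topology and quasiconformal deformations, and
neither tool is available when $k\geq2$. In this paper we determine which
of the three statements remain true, in every dimension and every degree.

\subsection*{Carpets and the number of components}

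Our first result shows that (A) and (B) both fail.

\begin{theorem}
\label{thm:carpets}
Let $k,d\geq2$. The escape locus $\E_{k,d}$ has infinitely many connected
components on which $K_f$ is homeomorphic to the Sierpi\'nski carpet.
\end{theorem}

In one variable, a single escaping critical point disconnects $K_f$. Here
the whole critical hypersurface escapes and $K_f$ is still connected. The
maps are explicit, and the simplest is
\begin{equation}
\label{eq:example}
f(x,y)=\Bigl(x^2-\frac{y^2}{16},\ A(xy-1)\Bigr),
\qquad |A|\text{ large}.
\end{equation}

The proof has two steps. First, we allow the expansion in some directions
to become infinite while the other directions stay at a bounded scale. To
do so, we replace the recursion $z_{j+1}=f(z_j)$ by $F(z_j)=Lz_{j+1}$,
where $F$ is regular and the matrix $L$ may be singular. The escape
condition is open in $(F,L)$, and the dynamics on bounded orbits is locally
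constant where it holds; see Proposition \ref{prop:stability} and Corollary
\ref{cor:transport}. Second, we choose $F$ and a matrix $L$ of rank one so
that the recursion becomes the iteration of a rational map
$t^n+\lambda t^{-m}$ on a curve isomorphic to $\C^*$; see Proposition
\ref{prop:embedding}. Both ends of the curve lie at infinity in $\C^k$.
The pole at $0$ thus provides a way of escaping that polynomials in one
variable do not have.

The following part of (A) does survive.

\begin{proposition}
\label{prop:cantor}
Let $f\in\E_{k,d}$. If $K_f$ is totally disconnected, then $f|_{K_f}$ is
topologically conjugate to the full one-sided shift on $N$ symbols.
\end{proposition}

\subsection*{Monodromy of the principal component}

If $F\in\Poly_{k,d}$ has $N$ distinct zeros, then $AF\in\E_{k,d}$ for
large $|A|$. All these maps lie in one component, which we call the
\emph{principal component} $\E^0_{k,d}$. On it, $f|_{K_f}$ is conjugate to
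the full shift on $N$ symbols; see Lemma \ref{lem:principal}. Following
the points of $K_f$ around a loop gives an element of $\Aut(K_f,f)$, the
group of homeomorphisms of $K_f$ commuting with $f$. Our second result
extends (C).

\begin{theorem}
\label{thm:monodromy}
Let $k,d\geq2$ and $f\in\E^0_{k,d}$. The monodromy
$\pi_1(\E^0_{k,d},f)\to\Aut(K_f,f)$ is surjective. Thus every automorphism
of the one-sided shift on $d^k$ symbols is induced by a loop of regular
polynomial endomorphisms of $\C^k$ of degree $d$.
\end{theorem}

In (C), the automorphisms of the shift on $N$ symbols come from
polynomials with $N-1$ independent critical points. In contrast, the
dimension of $\Poly_{k,d}$ grows only polynomially in $k$ for fixed $d$.
We show that one free critical point is enough. Loops with $L=0$ permute
the symbols. Loops in a single one-parameter family with $L$ of rank one
give all minimal marker automorphisms for one pair of symbols; see
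Proposition \ref{prop:markers}. By a theorem of Ashley, these generate the
whole group.

We do not know whether every $f\in\E_{k,d}$ with totally disconnected
$K_f$ lies in $\E^0_{k,d}$.

\subsection*{Related work}

The general theory of regular polynomial endomorphisms was developed by
Bedford--Jonsson \cite{BJ}. Forn{\ae}ss--Sibony \cite{FS} studied maps with
$C_f\cap K_f=\emptyset$. They showed that such a map is expanding on $K_f$
and that $K_f$ is the support of the equilibrium measure, and they gave
examples. We did not have access to those examples, so we claim no priority
for the mere existence of a map in the escape locus for which $K_f$ is not
a Cantor set. Astorg--Bianchi \cite{AB} studied the components of a
different escape locus, that of quadratic skew products over a fixed base
polynomial, where only the fiber critical points are required to escape.
To our knowledge, neither the number of components of $\E_{k,d}$ nor its
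monodromy had been determined for any $k\geq2$. The analogue of (C) for
H\'enon maps and the two-sided shift is a conjecture of Hubbard, which we
do not address; see \cite{Arai}.

The case $L=0$ of our construction is the anti-integrable limit of
Aubry--Abramovici \cite{AA}. Limits in which a system reduces to one
variable were used by Hubbard--Oberste-Vorth \cite{HOV} for H\'enon maps
and by Juang--Li--Malkin \cite{JLM} for difference equations. Our stability
proof is a shadowing argument of a standard kind; compare Ishii--Smillie
\cite{IS}.

The maps $t^n+\lambda t^{-m}$ were introduced by McMullen \cite{McM}, and
we use the escape trichotomy of Devaney--Look--Uminsky \cite{DLU}. The
parameter $\lambda=-1/16$ and the use of escape times to distinguish
carpets come from \cite{BDLSS}, where $n=m=2$. The idea of producing a
marker automorphism by moving one critical value around a level curve is
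that of \cite{BDK}. We carry it out with puzzle pieces in the sense of
Branner--Hubbard \cite{BH}, using winding numbers in place of
quasiconformal deformations.

\subsection*{Organization of the paper}

Section \ref{sec:prelim} contains the background on McMullen maps and on
automorphisms of the shift. Section \ref{sec:extended} constructs the
extended escape locus. Theorem \ref{thm:carpets} and Proposition
\ref{prop:cantor} are proved in Section \ref{sec:carpets}, and Theorem
\ref{thm:monodromy} in Section \ref{sec:monodromy}.

\subsection*{Notation}

From now on $k,d\geq2$ are fixed, and we omit them from $\Poly$, $\E$ and
$\E^0$. We set $D_r:=\{t\in\C:|t|<r\}$. We let $\A$ be an alphabet with $N$
letters and $\Sigma$ the space of sequences $x=(x_0,x_1,\ldots)$ in $\A$.
For a word $w$, the concatenation of $w$ and $x$ is $wx$. The shift on any
sequence space is denoted by $\sigma$, and $\Aut(\Sigma)$ is the group of
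homeomorphisms of $\Sigma$ commuting with $\sigma$. All conjugacies are
topological.

\section{Preliminaries}
\label{sec:prelim}

This section gathers the results from other subjects that we need. Section
\ref{subsec:mcmullen} concerns rational maps, and Section
\ref{subsec:shift} describes generators of $\Aut(\Sigma)$.

\subsection{McMullen maps}
\label{subsec:mcmullen}

For integers $n,m\geq2$ and $\lambda\in\C^*$, set
$R_\lambda(t):=t^n+\lambda t^{-m}$. The critical points of $R_\lambda$ are
the superattracting fixed point $\infty$, the pole $0$, and the
\emph{free} critical points, which solve $t^{n+m}=m\lambda/n$. If all of
them lie in the basin of infinity, then $R_\lambda$ is hyperbolic and its
Julia set $J(R_\lambda)$ is the complement of this basin.

\begin{theorem}[{\cite[Theorem 0.1]{DLU}}]
\label{thm:trichotomy}
If every critical point of $R_\lambda$ lies in the basin of infinity, then
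$J(R_\lambda)$ is a Cantor set, a Cantor set of simple closed curves, or a
Sierpi\'nski carpet.
\end{theorem}

The complementary components of a carpet in the sphere are Jordan domains
with disjoint closures. Their boundaries, the \emph{peripheral circles},
are exactly the simple closed curves that do not separate the carpet; see
\cite{Why}. Hence homeomorphisms between carpets preserve peripheral
circles.

\subsection{Automorphisms of the shift}
\label{subsec:shift}

For distinct letters $a,b$ and a clopen set $W\subset\Sigma$, let
$\varphi_W=\varphi^{ab}_W\colon\Sigma\to\Sigma$ be the map which applies the
transposition $(a\,b)$ to $x_j$ whenever $\sigma^{j+1}x\in W$, and leaves
the other coordinates unchanged. It is continuous and commutes with
$\sigma$.

A finite clopen partition of $\Sigma$ is \emph{Markov} if $eP$ lies in an
atom for every letter $e$ and every atom $P$. An atom $W$ is
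\emph{$(a,b)$-free} if $aW\cup bW$ lies in an atom. The common refinement
of two Markov partitions is Markov, and a non-empty intersection of
$(a,b)$-free atoms is $(a,b)$-free for the refinement.

\begin{lemma}
\label{lem:commuting}
If $W,W'$ are unions of $(a,b)$-free atoms of one Markov partition, then
$\varphi_W\circ\varphi_{W'}=\varphi_{W\triangle W'}$. In particular,
$\varphi_W\in\Aut(\Sigma)$.
\end{lemma}

\begin{proof}
Let $x^{(r)}$ agree with $\varphi_{W'}(x)$ in the first $r$ coordinates and
with $x$ in the others. By descending induction on $j\leq r$, the points
$\sigma^jx^{(r)}$ and $\sigma^jx$ lie in the same atom. Letting
$r\to\infty$ shows that $\varphi_{W'}$ preserves every atom. Hence
$\sigma^{j+1}\varphi_{W'}(x)\in W$ if and only if $\sigma^{j+1}x\in W$,
which gives the formula.
\end{proof}

\begin{definition}
\label{def:flag}
An \emph{$(a,b)$-flag} of length $\ell$ is a sequence
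$\Sigma=W_0\supset\cdots\supset W_\ell$ in which $W_j$ is an atom of the
partition $\mathcal P_j$ defined as follows. We set
$\mathcal P_0:=\{\Sigma\}$. The atoms of $\mathcal P_{j+1}$ are the sets
$eP$ with $e\in\A$ and $P\in\mathcal P_j$, except that $aW_j$ and $bW_j$
are merged into one atom. We call $\varphi^{ab}_{W_\ell}$ a \emph{minimal
marker automorphism}.
\end{definition}

By induction, $\mathcal P_{j+1}$ refines $\mathcal P_j$. It follows that
$\mathcal P_j$ is Markov and that $W_j$ is an $(a,b)$-free atom, so
$\varphi_{W_\ell}$ is indeed an automorphism.

\begin{theorem}[Ashley \cite{Ash}]
\label{thm:ashley}
The minimal marker automorphisms, for all pairs $a\neq b$, generate
$\Aut(\Sigma)$.
\end{theorem}

Since we need exactly this form of the theorem, we include a proof. Its
second half is the amalgamation argument of Williams \cite{Wil} and
Boyle--Franks--Kitchens \cite{BFK}, phrased with automata as in
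\cite{BCO}. We begin with a labelling lemma, which will also give
Proposition \ref{prop:cantor}.

\begin{lemma}
\label{lem:labelling}
Let $S$ be a set, and for each $s\in S$ let $M(s)$ be a multiset of $N$
elements of $S$. Let $\sim_0,\ldots,\sim_\ell$ be successively finer
equivalence relations on $S$, where $\sim_0$ has one class. Suppose that
$M(s)$ and $M(s')$ agree modulo $\sim_{j+1}$ whenever $j<\ell$ and
$s\sim_js'$. Then there are enumerations $M(s)=\{\beta_e(s):e\in\A\}$ such
that, for all $j<\ell$ and $e\in\A$,
\begin{equation}
\label{eq:labelling}
s\sim_js'\quad\Longrightarrow\quad\beta_e(s)\sim_{j+1}\beta_e(s').
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the enumerations satisfy \eqref{eq:labelling} for all indices
less than $j$. Choose a representative $s_0$ of each $\sim_j$-class. If
$s\sim_js_0$, then $\beta_e(s)\sim_j\beta_e(s_0)$ for every $e$. By
hypothesis, we can enumerate $M(s)$ again so that
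$\beta_e(s)\sim_{j+1}\beta_e(s_0)$. This does not change the
$\sim_j$-class of any $\beta_e(s)$, so the earlier implications persist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ashley}]
Let $\Gamma$ be the group generated by the minimal marker automorphisms.

We first show that $\varphi_W\in\Gamma$ when $W$ is an $(a,b)$-free atom of
a Markov partition $\mathcal Q$. Choose $\ell$ so that the atoms of
$\mathcal Q$ are unions of cylinders of length $\ell$. Given a flag of
length $j$, apply Lemma \ref{lem:commuting} to the common refinement of
$\mathcal Q$ and $\mathcal P_{j+1}$. It shows that $\varphi_{W\cap W_j}$ is
the product of the maps $\varphi_{W\cap W_{j+1}}$ over all one-step
extensions of the flag. Hence $\varphi_W$ is a product of maps
$\varphi_{W\cap W_\ell}$, and it suffices to prove that $W_\ell\subset W$
whenever $W_\ell$ meets $W$.

Write $x\sim_jy$ if $wx$ and $wy$ lie in the same atom of $\mathcal Q$ for
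every word $w$ of length $\ell-j$. The relation $\sim_0$ has one class, and
$x\sim_jy$ implies $ex\sim_{j+1}ey$. Moreover, $ax\sim_{j+1}bx$ for
$x\in W$. If $W_\ell$ meets $W$, then so does each $W_j$. Induction on $j$
now shows that every atom of $\mathcal P_j$ lies in a $\sim_j$-class. For
$j=\ell$ this gives $W_\ell\subset W$.

We next express an arbitrary automorphism by automata. An \emph{automaton}
on a finite set $S$ will mean a family $\beta=(\beta_e)_{e\in\A}$ of
self-maps of $S$ whose sufficiently long compositions are all constant.
Let $\pi_\beta(x)$ be the value of
$\beta_{x_0}\circ\cdots\circ\beta_{x_j}$ for large $j$. Since
$\pi_\beta(ex)=\beta_e(\pi_\beta(x))$, the non-empty fibers of $\pi_\beta$
form a Markov partition. A \emph{relabelling} $\tau\colon\beta\to\beta'$
between automata on $S$ is a family of permutations $\tau_s$ of $\A$ with
$\beta'_{\tau_s(e)}(s)=\beta_e(s)$. Define $\Phi_\tau\colon\Sigma\to\Sigma$ by
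$$
\Phi_\tau(x)_j:=\tau_{\pi_\beta(\sigma^{j+1}x)}(x_j).
$$
Then $\pi_{\beta'}\circ\Phi_\tau=\pi_\beta$, and therefore
$\Phi_{\tau'}\circ\Phi_\tau=\Phi_{\tau'\tau}$ for composable relabellings.

Every $\varphi\in\Aut(\Sigma)$ has this form. Indeed,
$\varphi(ex)=\tau_x(e)\varphi(x)$ for a permutation $\tau_x$ which depends
only on the first $r$ letters of $x$, for some $r\geq1$. Let $\pi(x)$
record the first $r$ letters of $x$ and of $\varphi(x)$, and let
$S:=\pi(\Sigma)$. The formulas
$$
\beta_e(\pi(x)):=\pi(ex),\qquad
\beta'_e(\pi\varphi^{-1}(x)):=\pi\varphi^{-1}(ex)
$$
define self-maps of $S$. They are automata because $\pi$ and
$\pi\varphi^{-1}$ depend on finitely many letters. The permutations
$\tau_x$ give a relabelling with $\Phi_\tau=\varphi$.

It remains to show that $\Phi_\tau\in\Gamma$ for every
$\tau\colon\beta\to\beta'$. If $\beta'=\beta$, then $\tau$ is a product of
transpositions $(a\,b)$, each at a single state $s$ with
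$\beta_a(s)=\beta_b(s)$. Such a transposition induces $\varphi^{ab}_W$ with
$W=\pi_\beta^{-1}(s)$ empty or $(a,b)$-free, so $\Phi_\tau\in\Gamma$.
Consequently, in general it is enough to treat one relabelling from
$\beta$ to $\beta'$.

We argue by induction on $|S|$. If $|S|=1$, then $\beta=\beta'$. Otherwise,
let $M(s)$ be the multiset $\{\beta_e(s):e\in\A\}$, which is the same for
$\beta'$. Let $\approx_0$ be equality, and write $s\approx_{j+1}s'$ if
$M(s)$ and $M(s')$ agree modulo $\approx_j$. These relations are
successively coarser. If all compositions of $j$ maps $\beta_e$ agree at
$s$ and $s'$, then $s\approx_js'$. Hence $\approx_\ell$ has one class for
some $\ell$. Lemma \ref{lem:labelling}, with $\sim_j$ equal to
$\approx_{\ell-j}$, gives an automaton $\beta''$ with the same multisets
such that $M(s)=M(s')$ implies $\beta''_e(s)=\beta''_e(s')$ for all $e$.

There are states $s\neq s'$ with $\beta_e(s)=\beta_e(s')$ for all $e$, since
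otherwise arbitrarily long compositions would be non-constant. Choose a
relabelling $\tau\colon\beta\to\beta''$ with $\tau_s=\tau_{s'}$. Then
$\beta$, $\beta''$ and $\tau$ descend to the set obtained by identifying
$s$ with $s'$, and $\Phi_\tau$ is unchanged. By induction,
$\Phi_\tau\in\Gamma$. The same argument applies to $\beta'$ and $\beta''$,
and composing finishes the proof.
\end{proof}

\section{The extended escape locus}
\label{sec:extended}

We now enlarge the escape locus by adding degenerate parameters. Section
\ref{subsec:pairs} gives the definitions, and Section
\ref{subsec:stability} proves stability. In Section \ref{subsec:transport},
we define the monodromy and the principal component.

\subsection{Pairs and their orbits}
\label{subsec:pairs}

A \emph{pair} $p=(F,L)$ consists of $F\in\Poly$ and a linear map
$L\colon\C^k\to\C^k$. An \emph{orbit} of $p$ is a sequence $(z_j)_{j\geq0}$
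in $\C^k$ such that
$$
F(z_j)=Lz_{j+1},\qquad j\geq0.
$$
Let $X_p$ be the set of bounded orbits with the product topology, and let
$Z_p\subset\C^k$ be the set of their initial points.

\begin{definition}
The \emph{extended escape locus} $\hE$ is the set of pairs $p=(F,L)$ with
$Z_p\cap C_F=\emptyset$.
\end{definition}

If $L$ is invertible and $f=L^{-1}\circ F$, then $(X_p,\sigma)$ is
identified with $(K_f,f)$, and $p\in\hE$ if and only if $f\in\E$. If $L=0$,
then $X_p$ is the full shift over the alphabet $F^{-1}(0)$, and $p\in\hE$
if and only if $F$ has $N$ distinct zeros.

For $E\subset\C^k$, set $T_p(E):=F^{-1}(L(E))$.

\begin{lemma}
\label{lem:ball}
For every compact set of pairs there is an open ball $B=B(0,\rho)$ such
that, for each $p$ in the set, $T_p(\overline B)\subset B$ and all bounded
orbits lie in $B$. In particular, $X_p$ is compact and
$Z_p=\bigcap_jT_p^j(\overline B)$.
\end{lemma}

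\begin{proof}
By regularity, there is $\rho$ such that $|F(z)|>2\|L\||z|$ for
$|z|\geq\rho$, uniformly on the compact set. If $F(z)=Lz'$ and
$|z|\geq\rho$, then $|z'|>2|z|$. This proves the first assertion, and the
second follows by compactness.
\end{proof}

\subsection{Stability}
\label{subsec:stability}

We measure distances between bounded orbits in the supremum norm.

\begin{proposition}
\label{prop:stability}
Every $p\in\hE$ has a neighborhood $\mathcal N\subset\hE$ in the space of
pairs, and there are constants $\varepsilon,C>0$, such that for all
$q,q'\in\mathcal N$:
\begin{enumerate}
\item distinct points of $X_q$ are at distance greater than $2\varepsilon$;
\item every point of $X_q$ is within distance $C|q-q'|$ of a point of
$X_{q'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct a trapping region. Write $p=(F,L)$, and take $B$ from
Lemma \ref{lem:ball} for a compact neighborhood of $p$. Choose $\ell\geq1$
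with $T_p^\ell(\overline B)\cap C_F=\emptyset$. For $\delta>0$, set
$E_0:=\overline B$, and let $E_{j+1}$ be the closed $\delta$-neighborhood of
$T_p(E_j)$. As $\delta\to0$, the set $E_\ell$ decreases to
$T_p^\ell(\overline B)$. Fix $\delta$ so small that $E_1\subset B$ and
$E_\ell\cap C_F=\emptyset$. The sets $E_j$ then decrease with $j$.

Let $U$ be the open $\delta$-neighborhood and $E$ the closed
$\delta/2$-neighborhood of $T_p(E_{\ell-1})$. The solutions of $F(z)=Lz'$
depend continuously on $(F,L,z')$. Hence there is a ball $\mathcal N$ about
$p$ such that $T_q(z)$ lies within $\delta/2$ of $T_p(z)$ for all
$q\in\mathcal N$ and $z\in\overline B$. It follows that
$T_q^j(\overline B)\subset E_j$, and therefore
$$
Z_q\subset E,\qquad T_q(U)\subset E.
$$
After shrinking $\mathcal N$, the polynomial map of each $q\in\mathcal N$
has no critical point in $E_\ell\supset\overline U$. Thus
$\mathcal N\subset\hE$. Moreover, the set of triples $(q,z',z)$ with
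$z\in T_q(z')$ is an unbranched covering of $\mathcal N\times U$. For
$z'\in E$, the branches of $T_q$ are therefore holomorphic maps
$\mathcal N\times B(z',\delta/2)\to E$. Shrink $\mathcal N$ again. By the
Cauchy estimates, these branches are uniformly Lipschitz on
$\mathcal N\times B(z',\delta/4)$.

We next show that the branches contract, using the argument of
Earle--Hamilton \cite{EH}. Let $\phi\colon D_1\to U$ be holomorphic, and let
$\beta$ be a branch of $T_q$ at $\phi(0)$. Then $\beta\circ\phi$ continues
to a holomorphic map $\tilde\phi\colon D_1\to E$. Since $E\subset B$, the map
$$
\tilde\phi+\frac{\delta}{4\rho}\bigl(\tilde\phi-\tilde\phi(0)\bigr)
$$
still takes values in $U$. Hence every branch contracts the infinitesimal
Kobayashi metric of $U$ by the factor $\theta:=(1+\delta/(4\rho))^{-1}$.

Let $\kappa$ be the associated length distance, which is infinite between
different components of $U$. We have $\kappa(z,w)\geq|z-w|/\rho$ on $U$, and
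$\kappa(z,w)\leq4|z-w|/\delta$ on $B(z',\delta/4)$ for $z'\in E$. Set
$r:=\delta/(16\rho)$. The $\kappa$-ball of radius $3r$ about $z'\in E$ lies
in $B(z',\delta/4)$. Thus each branch is $\theta$-Lipschitz for $\kappa$ on
the compact $\kappa$-ball of radius $r$ about $z'$.

We finally prove the two assertions. Let $(z_j)\in X_q$, and let $\beta_j$ be
the branch of $T_q$ sending $z_{j+1}$ to $z_j$. The polynomial maps of the
pairs in $\mathcal N$ are injective on balls of a uniform radius about the
points of $E$. Hence, if $(w_j)\in X_q$ is within a sufficiently small
uniform distance of $(z_j)$, then $w_j=\beta_j(w_{j+1})$ for all $j$. This
gives $\sup_j\kappa(z_j,w_j)\leq\theta\sup_j\kappa(z_j,w_j)<\infty$, so the
two orbits coincide. This proves (1).

Let $\beta_j'$ be the continuation of $\beta_j$ to the parameter $q'$. Then
$\kappa(\beta_j'(z_{j+1}),z_j)\leq C'|q-q'|$ with a uniform constant $C'$,
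and we may assume that this bound is at most $(1-\theta)r$. The map
$(w_j)\mapsto(\beta_j'(w_{j+1}))$ is then a $\theta$-contraction of the
product of the closed $\kappa$-balls of radius $r$ about the points $z_j$,
with the supremum distance. Its fixed point belongs to $X_{q'}$ and lies
within Euclidean distance $\rho C'|q-q'|/(1-\theta)$ of $(z_j)$. This proves
(2).
\end{proof}

\subsection{Transport and the principal component}
\label{subsec:transport}

\begin{corollary}
\label{cor:transport}
With the supremum norm on orbits, $\{(p,x):p\in\hE,\ x\in X_p\}$ is a
covering space of $\hE$. Lifting a path from $p$ to $q$ gives a conjugacy
$(X_p,\sigma)\to(X_q,\sigma)$ for the product topologies.
\end{corollary}

\begin{proof}
In Proposition \ref{prop:stability}, assume that
$2C\operatorname{diam}\mathcal N<\varepsilon$. For $x\in X_q$, let
$H_{q,q'}(x)$ be the unique point of $X_{q'}$ at distance at most
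$\varepsilon$ from $x$. By uniqueness, these maps commute with $\sigma$ and
satisfy $H_{q',q''}\circ H_{q,q'}=H_{q,q''}$. The Lipschitz sections
$q\mapsto H_{p,q}(x)$ therefore trivialize the space over $\mathcal N$. The
graph of the bijection $H_{q,q'}$ is closed in the product topology. Since
the orbit spaces are compact, $H_{q,q'}$ is a homeomorphism.
\end{proof}

We call this conjugacy \emph{transport} along the path. Transport around
loops is the \emph{monodromy}. Taking $L$ to be the identity, we see that
$\E$ is open and that the conjugacy class of $f|_{K_f}$ is constant on each
component of $\E$.

Let $\Poly^*\subset\Poly$ be the set of maps with $N$ distinct zeros. It is
the complement of a proper analytic subset, so it is connected. Let $\hE^0$
be the component of $\hE$ containing $\Poly^*\times\{0\}$.

\begin{lemma}
\label{lem:principal}
The maps $L^{-1}\circ F$, with $(F,L)\in\hE^0$ and $L$ invertible, lie in a
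single component $\E^0$ of $\E$. For $f\in\E^0$, the system $(K_f,f)$ is
conjugate to $(\Sigma,\sigma)$. If the monodromy of $\hE^0$ is surjective,
then so is that of $\E^0$.
\end{lemma}

\begin{proof}
The set $\{\det L=0\}$ is a proper analytic subset of the connected
manifold $\hE^0$. Its complement is therefore connected, and every loop in
$\hE^0$ based in the complement is homotopic to a loop in the complement.
The map $(F,L)\mapsto L^{-1}\circ F$ does not change the set of orbits. The
assertions now follow from Corollary \ref{cor:transport}.
\end{proof}

In particular, $\E^0$ contains $AF$ when $F\in\Poly^*$ and $|A|$ is large.

\section{Carpet components}
\label{sec:carpets}

In Section \ref{subsec:curve}, we realize McMullen maps by pairs of rank
one. Section \ref{subsec:pcf} produces infinitely many non-conjugate carpets
among them, and Section \ref{subsec:proof-carpets} completes the proofs of
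Theorem \ref{thm:carpets} and Proposition \ref{prop:cantor}. Throughout the
section, the exponents of $R_\lambda$ are
$$
m:=d(d-1),\qquad n:=N-m.
$$
Both are at least $2$.

\subsection{A monomial curve}
\label{subsec:curve}

Use coordinates $(x_1,\ldots,x_{k-1},y)$ on $\C^k$. For $\lambda\in\C^*$,
set
$$
F_\lambda:=\bigl(x_{k-1}^d+\lambda y^d,\ \ x_1^{d-1}y-1,\ \
x_1^d-x_2y^{d-1},\ \ldots,\ x_{k-2}^d-x_{k-1}y^{d-1}\bigr).
$$
When $k=2$, only the first two components are present. Let $f_{\lambda,A}$
be obtained from $F_\lambda$ by multiplying its last $k-1$ components by
$A\in\C^*$.

\begin{proposition}
\label{prop:embedding}
Suppose that every critical point of $R_\lambda$ lies in the basin of
infinity. For all sufficiently large $|A|$, the map $f_{\lambda,A}$ belongs
to $\E$, and its restriction to its filled Julia set is conjugate to
$R_\lambda|_{J(R_\lambda)}$.
\end{proposition}

\begin{proof}
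We first check that $F_\lambda$ is regular. Consider a zero of its
homogeneous part of degree $d$. If $y\neq0$, the second component gives
$x_1=0$, and the following ones give $x_2=\cdots=x_{k-1}=0$. The first
component then gives $\lambda y^d=0$, which is impossible. Hence $y=0$, and
the components other than the second give $x_1=\cdots=x_{k-1}=0$.

Let $V$ be the common zero set of the last $k-1$ components. Solving
successively for $y,x_2,\ldots,x_{k-1}$ in terms of $t=x_1$ shows that $V$
is the image of the proper embedding $\gamma\colon\C^*\to\C^k$ given by
$$
x_j=t^{\,d^j-d+1},\qquad y=t^{1-d}.
$$
On this curve,
$$
F_\lambda(\gamma(t))=(R_\lambda(t),0,\ldots,0).
$$
The Jacobian matrix of the last $k-1$ components with respect to
$(y,x_2,\ldots,x_{k-1})$ is triangular. Its diagonal entries
$x_1^{d-1},-y^{d-1},\ldots,-y^{d-1}$ do not vanish on $V$. Hence the kernel
of the differential of these components is the tangent line of $V$, and
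$\gamma(t)$ is critical for $F_\lambda$ if and only if $R_\lambda'(t)=0$.

Set $L_s:=\operatorname{diag}(1,s,\ldots,s)$. The orbits of
$(F_\lambda,L_0)$ are exactly the sequences $(\gamma(t_j))$ with
$t_j\in\C^*$ and $t_{j+1}=R_\lambda(t_j)$. Such an orbit is bounded if and
only if $(t_j)$ stays in a compact subset of $\C^*$, that is, if and only if
$t_0\in J(R_\lambda)$. Thus $(F_\lambda,L_0)\in\hE$, and its space of
bounded orbits is conjugate to $J(R_\lambda)$. By Proposition
\ref{prop:stability} and Corollary \ref{cor:transport}, the same holds for
$(F_\lambda,L_{1/A})$ when $|A|$ is large. Finally,
$f_{\lambda,A}=L_{1/A}^{-1}\circ F_\lambda$.
\end{proof}

\subsection{Postcritically finite parameters}
\label{subsec:pcf}

We say that $\lambda$ has \emph{level} $j\geq1$ if $R_\lambda^j(c)=0$ for a
free critical point $c$. Since $R_\lambda(\omega t)=\omega^nR_\lambda(t)$
whenever $\omega^N=1$, this then holds for every free critical point. A
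parameter has at most one level, because $0$ is mapped to the fixed point
$\infty$.

\begin{lemma}
\label{lem:levels}
There are parameters of arbitrarily large level.
\end{lemma}

\begin{proof}
Write $\lambda=(n/m)c^N$ with $c\in\C^*$, so that $c$ is a free critical
point. The functions $u_j(c):=R_\lambda^j(c)$ are rational and satisfy
$$
u_1=\frac Nm\,c^n,\qquad u_{j+1}=u_j^n+\frac nm\,c^Nu_j^{-m}.
$$
Since $N\leq mn$, induction shows that $u_j$ has a pole of order $n^j$ at
infinity. In particular, only finitely many $c$ have a given level.

Suppose that the levels are bounded. Let $P$ be the finite set consisting
of $0$, $\infty$, and all $c$ having a level. Choose $\zeta$ with
$\zeta^N=-n/m$, so that $R_\lambda(\zeta c)=0$. For every $j$, the function
$u_j(c)/c$ omits the values $0,\infty,\zeta$ outside $P$. By the
Riemann--Hurwitz formula, three points have at least $\deg u+2$ preimages
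under a non-constant rational function $u$. Hence $|P|\geq n^j+1$ for all
$j$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:invariant}
If $\lambda$ has level $j$, then $J(R_\lambda)$ is a Sierpi\'nski carpet,
and $j$ is determined by the conjugacy class of $R_\lambda|_{J(R_\lambda)}$.
\end{lemma}

\begin{proof}
Write $R=R_\lambda$. Every critical orbit is finite and ends at $\infty$.
Let $O$ be a disk about $\infty$ which contains no other postcritical point
and satisfies $R(O)\subset O$. Over $O$, the map $R^i$ is branched only at
$\infty$. Hence each component of $R^{-i}(O)$ is a disk containing exactly
one point of $R^{-i}(\infty)$. The Fatou set is the increasing union of the
sets $R^{-i}(O)$. Thus every Fatou component is simply connected and
contains exactly one iterated preimage of $\infty$. In particular, $J(R)$
is connected, so it is a carpet by Theorem \ref{thm:trichotomy}.

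The boundary of the Fatou component of $\infty$ is the only invariant
peripheral circle. The map $R$ fails to be injective on a peripheral circle
exactly when the Fatou component it bounds contains a critical point. The
components of $\infty$, of $0$, and of a free critical point first reach
the component of $\infty$ after $0$, $1$, and $j+1$ steps, respectively.
Therefore $j+1$ is the longest time taken by a peripheral circle on which
$R$ is not injective to reach the invariant one. Conjugacies preserve this
number.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:carpets} and Proposition
\ref{prop:cantor}}
\label{subsec:proof-carpets}

\begin{proof}[Proof of Theorem \ref{thm:carpets}]
By Lemma \ref{lem:levels}, there are parameters $\lambda_i$ with pairwise
distinct levels. Proposition \ref{prop:embedding} gives maps $f_i\in\E$ such
that $f_i|_{K_{f_i}}$ is conjugate to $R_{\lambda_i}|_{J(R_{\lambda_i})}$. By
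Lemma \ref{lem:invariant}, these are pairwise non-conjugate systems on
carpets. The conjugacy class is constant on components of $\E$. Hence the
$f_i$ lie in distinct components, and the filled Julia set is a carpet
throughout each of them.
\end{proof}

For $k=d=2$ and $\lambda=-1/16$, the free critical values are $\pm i/2$, and
$R_\lambda(\pm i/2)=0$. This parameter has level $2$ and gives the example
\eqref{eq:example}.

\begin{proof}[Proof of Proposition \ref{prop:cantor}]
Let $B$ be the ball of Lemma \ref{lem:ball} for $f$. For $z,z'\in K_f$,
write $z\sim_jz'$ if they lie in the same component of $f^{-j}(B)$. Each
component of $f^{-j-1}(B)$ maps properly onto a component of $f^{-j}(B)$,
and $K_f$ contains no critical value. Hence the sets $M(z):=f^{-1}(z)$
satisfy the hypothesis of Lemma \ref{lem:labelling} for every $\ell$.

A Hausdorff limit, as $j\to\infty$, of closures of components of
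$f^{-j}(B)$ is a connected subset of $K_f$, so it is a point. Thus the
diameters of the $\sim_j$-classes tend to zero uniformly. Since $f$ is
locally injective near $K_f$, there is $\ell\geq1$ such that distinct points
of any $M(z)$ are not $\sim_\ell$-equivalent. Apply Lemma
\ref{lem:labelling} with this $\ell$.

The implication \eqref{eq:labelling} then also holds for $j\geq\ell$.
Indeed, if $z\sim_jz'$, then $\beta_e(z)\sim_{j+1}\beta_{e'}(z')$ for some
$e'$. Since $\beta_e(z)\sim_\ell\beta_e(z')$, we must have $e'=e$. The maps
$\beta_e$ are therefore continuous inverse branches of $f$ whose images
partition $K_f$, and any composition of $j$ of them has image in one
$\sim_j$-class. The map sending $x\in\Sigma$ to the single point of
$\bigcap_j\beta_{x_0}\circ\cdots\circ\beta_{x_j}(K_f)$ is the required
conjugacy.
\end{proof}

\section{Monodromy of the principal component}
\label{sec:monodromy}

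Section \ref{subsec:slice} constructs a one-parameter family of pairs with
a single relevant critical point, and Section \ref{subsec:pieces} introduces
its puzzle pieces. In Section \ref{subsec:flags}, we realize minimal marker
automorphisms by loops in this family. Theorem \ref{thm:monodromy} follows
in Section \ref{subsec:proof-monodromy}.

\subsection{A slice with one critical point}
\label{subsec:slice}

Let $V\subset\C^k$ now be the set where $z_i^d=z_i$ for all $i<k$. It is the
union of the $z_k$-axis and $d^{k-1}-1$ parallel lines. Choose a linear form
$\alpha(z_1,\ldots,z_{k-1})$ whose value on each of the latter lines is not a
critical value of $z^d+z^2$. Set
$$
\psi(z):=z_k^d+z_k^2-\alpha(z_1,\ldots,z_{k-1}),\qquad
F:=(z_1^d-z_1,\ldots,z_{k-1}^d-z_{k-1},\psi).
$$
Then $F$ is regular, and its critical points on $V$ are those of $\psi|_V$.
The function $\psi|_V$ is proper. It has a double zero at the origin and
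$N-2$ simple zeros.

Choose a linear form $t$ on $\C^k$ which is non-constant on the lines of $V$
and maps these $N-1$ zeros injectively into $D_1$. For small $\eta>0$, the
form $t$ identifies $\{z\in V:|\psi(z)|<4\eta\}$ with a union
$\Omega\Subset D_1$ of $N-1$ disjoint disks. In this coordinate, $\psi/\eta$
becomes a map $G\colon\Omega\to D_4$. It is a conformal isomorphism on $N-2$
of the disks. On the remaining disk $\Omega_*$, we have $G=u^2$ for a
conformal isomorphism $u\colon\Omega_*\to D_2$.

For $v\in D_2$ and $0\leq s\leq1$, set $g_v:=G+v$ and
$$
p(v,s):=\bigl(F+(0,\ldots,0,\eta v),\ \ z\mapsto(0,\ldots,0,s\eta\,t(z))\bigr).
$$
The orbits of this pair are the sequences in $V$ satisfying
$\psi(z_j)=\eta(s\,t(z_{j+1})-v)$. By Lemma \ref{lem:ball}, bounded orbits lie
in a ball independent of $v$, $s$ and $\eta\leq1$. Along them $\psi=O(\eta)$,
so we may fix $\eta$ small enough that always $|t(z_j)|<1$. The orbit
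equation then gives $|\psi(z_j)|<3\eta$. Thus the bounded orbits of $p(v,s)$
are identified with the sequences $(t_j)$ in $\Omega$ such that
\begin{equation}
\label{eq:slice}
g_v(t_j)=s\,t_{j+1}.
\end{equation}

For $s=1$, they correspond to the points of
$J_v:=\bigcap_jg_v^{-j}(\Omega)$. The map $g_v\colon g_v^{-1}(D_2)\to D_2$ is
proper of degree $N$, and its only critical value is $v$. Hence
$p(v,1)\in\hE$ for every $v$ in
$$
\Lambda:=\{v\in D_2:v\notin J_v\}.
$$

Set $v_0:=r_0:=3/2$. The set $g_{v_0}^{-1}(D_{r_0})$ has $N$ components, each
mapped conformally onto $D_{r_0}$. Label them by $\A$, and let $a,b$ be the
labels of the two components in $\Omega_*$. By \eqref{eq:slice}, every term
of a bounded orbit of $p(v_0,s)$ lies in one of these components. Hence the
path $s\mapsto p(v_0,s)$ lies in $\hE^0$, and itineraries are constant under
transport along it. For $s=0$, the itinerary map is a conjugacy onto
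$\Sigma$. It is therefore a conjugacy for $s=1$ as well, and we denote its
inverse by $h_0\colon\Sigma\to J_{v_0}$.

A \emph{marking} at $v\in\Lambda$ is a conjugacy $h\colon\Sigma\to J_v$
obtained from $h_0$ by transport along a path in $\Lambda$. By continuity,
every marking satisfies
\begin{equation}
\label{eq:star}
h(x)\in\Omega_*\quad\Longleftrightarrow\quad x_0\in\{a,b\}.
\end{equation}

The main step of the section is the following.

\begin{proposition}
\label{prop:markers}
For every $(a,b)$-flag $W_0\supset\cdots\supset W_\ell$, there is a loop in
$\Lambda$ based at $v_0$ whose monodromy is
$h_0\circ\varphi^{ab}_{W_\ell}\circ h_0^{-1}$.
\end{proposition}

\subsection{Puzzle pieces}
\label{subsec:pieces}

Set $\xi_j(v):=g_v^j(v)$ wherever this is defined, and let
$\Lambda_j:=\{v\in D_2:|\xi_j(v)|<2\}$. The map
$\xi_j\colon\Lambda_j\to D_2$ is proper. This follows by induction, since
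$|\xi_{j+1}|\leq r<2$ forces $|G(\xi_j)|\leq r+2$, which confines $\xi_j$ to a
compact subset of $\Omega$.

The components of $\{|\xi_j|<r\}$, for $r\leq2$, are simply connected. Indeed,
consider a Jordan curve on which $|\xi_{j+1}|<r$. By induction, its interior
lies in $\Lambda_j$. The function $\xi_j$ maps the curve into one disk of
$\Omega$, and by the argument principle it maps the interior into the same
disk. Thus $\xi_{j+1}$ is defined inside the curve, and the maximum principle
applies.

Choose $r_0<r_1<\cdots<2$ so that $\xi_j$ has no critical value of modulus
$r_j$. The \emph{pieces of depth $j$} for $g_v$ are the components of
$g_v^{-j}(D_{r_j})$. They are disks, they cover $J_v$, and each piece of depth
$j+1$ lies in a piece of depth $j$. The \emph{parameter pieces of depth $j$}
are the components of $\{|\xi_j|<r_j\}$. They are finitely many smoothly
bounded disks with disjoint closures, and each one of depth $j+1$ is
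relatively compact in one of depth $j$. A parameter $v$ lies in a parameter
piece of depth $j$ exactly when $v$ lies in a piece of depth $j$ for $g_v$.
Every other parameter in $D_2$ belongs to $\Lambda$.

\begin{lemma}
\label{lem:motion}
Let $\Delta$ be a parameter piece of depth $\ell$. The sets
$g_v^{-\ell-1}(\overline D_r)$ form a trivial bundle over
$\{(v,r):v\in\overline\Delta,\ r_\ell<r<2\}$, whose fiber is a finite union
of disjoint closed disks.
\end{lemma}

\begin{proof}
The critical values of $g_v^{\ell+1}$ in $D_2$ are among
$\xi_0(v),\ldots,\xi_\ell(v)$. For $v\in\overline\Delta$, they have modulus
at most $r_\ell$. Hence the circle of radius $r$ consists of regular values.
Ehresmann's theorem for manifolds with boundary gives local triviality, and
the base is contractible.
\end{proof}

In particular, each piece $Y$ of depth $\ell+1$ continues to a family of
disks $Y(w)$, $w\in\overline\Delta$. Let $y(w)\in Y(w)$ be a continuous
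section. For $w\in\partial\Delta$ we have $w\notin Y(w)$, so the winding
number of $w-y(w)$ about $0$ along $\partial\Delta$ is defined. It does not
depend on the section, because the fibers are contractible. We call it the
\emph{index} of $Y$ over $\Delta$.

\subsection{Realization of flags}
\label{subsec:flags}

\begin{definition}
\label{def:realize}
Let $\Delta$ be a parameter piece of depth $\ell$, let $v\in\partial\Delta$,
and let $h$ be a marking at $v$. The triple $(\Delta,v,h)$ \emph{realizes} the
$(a,b)$-flag $W_0\supset\cdots\supset W_\ell$ if:
\begin{enumerate}
\item the pieces of depth $\ell+1$ for $g_v$ can be indexed as $Y_P$,
$P\in\mathcal P_{\ell+1}$, so that $Y_P\cap J_v=h(P)$;
\item for every $P$ and every letter $e$, the set $h(eP)$ lies in one
component of $g_v^{-1}(Y_P)$;
\item the index of $Y_P$ over $\Delta$ is odd if and only if
$P\subset W_\ell$.
\end{enumerate}
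\end{definition}

Since $v\notin Y_P$, the set $g_v^{-1}(Y_P)$ has $N$ components, each mapped
conformally onto $Y_P$. Conditions (1) and (2) index them by the letters: the
component $Y_{e,P}$ meets $J_v$ in $h(eP)$.

\begin{lemma}
\label{lem:realize}
Every $(a,b)$-flag is realized.
\end{lemma}

\begin{proof}
The flag of length zero is realized by $(D_{r_0},v_0,h_0)$. Indeed,
$v_0\in D_{r_1}$, so there is one piece of depth $1$ in each disk of $\Omega$.
This gives (1). Condition (2) follows from the definition of $h_0$. All
indices equal $1$, because the pieces lie in $D_1$.

Suppose that $(\Delta,v,h)$ realizes a flag of length $\ell$, and let
$W:=W_{\ell+1}\subset W_\ell$ be an atom of $\mathcal P_{\ell+1}$. Choose
sections $y_P(w)\in Y_P(w)$ over $\overline\Delta$.

We first select the next parameter piece. Let $\Delta_i$ be the parameter
pieces of depth $\ell+1$ in $\Delta$. For $w\in\overline{\Delta_i}$, the point
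$w$ lies in exactly one closed piece $\overline{Y_P(w)}$. By connectedness,
the atom $P=P_i$ does not depend on $w$. The function $w-y_W(w)$ can vanish
only in those $\Delta_i$ with $P_i=W$, and its winding number along
$\partial\Delta$ is odd. Hence its winding number along $\partial\Delta'$ is
odd for some $\Delta'=\Delta_i$ with $P_i=W$.

We next transport the marking. Join $v$ to a point $v'\in\partial\Delta'$ by
a path in $\overline\Delta\setminus\bigcup_i\Delta_i\subset\Lambda$, and let
$h'$ be the resulting marking at $v'$. Along the path, the transported points
of $h(P)$ remain in $Y_P(w)$, and the critical value $w$ never lies in
$Y_P(w)$. The sets $g_w^{-1}(Y_P(w))$ therefore form a trivial covering of
the family of disks $Y_P(w)$ over the path. It follows that (1) and (2) hold
at $(v',h')$ for the pieces $Y_P=Y_P(v')$, so the components $Y_{e,P}$ are
defined there.

We now verify the three conditions for $(\Delta',v',h')$. By Lemma
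\ref{lem:motion}, the components of $g_{v'}^{-\ell-1}(D_{r_{\ell+2}})$ are
disks $Y_P^+\supset\overline{Y_P}$, one for each $P$, and
$Y_P^+\cap J_{v'}=h'(P)$. The pieces of depth $\ell+2$ are the components of
the sets $g_{v'}^{-1}(Y_P^+)$. The critical value $v'$ lies in $Y_W^+$. For
$P\neq W$, there are thus $N$ components, each containing one $Y_{e,P}$. For
$P=W$, there is one component in each disk of $\Omega$. By \eqref{eq:star},
the component in $\Omega_*$ contains $Y_{a,W}$ and $Y_{b,W}$. This is the rule
defining $\mathcal P_{\ell+2}$, so (1) holds.

Let $P'\in\mathcal P_{\ell+2}$, and let $P\in\mathcal P_{\ell+1}$ contain it.
The piece $Y'$ of depth $\ell+2$ indexed by $P'$ lies in $Y_P$. Hence
$h'(eP')$ lies in the connected set $Y_{e,P}\cap g_{v'}^{-1}(Y')$, which
proves (2).

By continuity, $Y'(w)\subset Y_P(w)$ for all $w\in\overline{\Delta'}$. A
section of $Y'$ is therefore homotopic to $y_P$ through sections of $Y_P$.
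Since $w\notin Y_P(w)$ on $\partial\Delta'$, the index of $Y'$ over $\Delta'$
equals the winding number of $w-y_P(w)$ along $\partial\Delta'$. This number
is odd for $P=W$. It is zero for $P\neq W$, because then $w-y_P(w)$ has no
zero in $\overline{\Delta'}$. This proves (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:markers}]
Let $(\Delta,v,h)$ realize the flag. Transport around $\partial\Delta$ changes
$h$ into $h\circ\chi$ for some $\chi\in\Aut(\Sigma)$. By Lemma
\ref{lem:motion}, every piece of depth $\ell+1$ returns to itself. Hence
$\chi$ preserves each $P\in\mathcal P_{\ell+1}$.

Fix $P$. The sets $g_w^{-1}(Y_P(w))$ form an unbranched covering of the solid
torus swept out by the disks $Y_P(w)$, $w\in\partial\Delta$. Its sheets over
$Y_P(v)$ are the components $Y_{e,P}$. Let $\tau_P$ be the permutation of the
letters given by its monodromy. Then
$$
\chi(ex)=\tau_P(e)\chi(x),\qquad x\in P,\ e\in\A.
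$$
We compute $\tau_P$ along a section $y_P$. It fixes every letter other than
$a$ and $b$, since the corresponding sheet is the only one in its disk of
$\Omega$. In $\Omega_*$, the equation $g_w=y_P(w)$ reads
$$
u^2=y_P(w)-w.
$$
Its two solutions are exchanged exactly when the index of $Y_P$ is odd, that
is, when $P\subset W_\ell$. Thus $\chi(z)$ and $\varphi_{W_\ell}(z)$ have the
same first letter for every $z\in\Sigma$. Both maps commute with $\sigma$, so
$\chi=\varphi_{W_\ell}$.

The required loop follows the path defining $h$, goes around
$\partial\Delta$, and returns along the same path.
\end{proof}

\subsection{Proof of Theorem \ref{thm:monodromy}}
\label{subsec:proof-monodromy}

\begin{proof}[Proof of Theorem \ref{thm:monodromy}]
Identify the space of bounded orbits of $p_*:=p(v_0,0)$ with $\Sigma$ by
itineraries, and let $H\subset\Aut(\Sigma)$ be the image of
$\pi_1(\hE^0,p_*)$. Transport along $s\mapsto p(v_0,s)$ carries this
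identification to $h_0$. By Proposition \ref{prop:markers}, the group $H$
contains every minimal marker automorphism for the pair $(a,b)$.

Loops in $\Poly^*\times\{0\}$ act on $\Sigma$ by permuting the letters. This
action is doubly transitive. Indeed, consider the covering space
$$
\{(F',z,z'):F'\in\Poly^*,\ z\neq z',\ F'(z)=F'(z')=0\}
$$
of $\Poly^*$. If $F'$ is allowed to be any polynomial map of degree at most
$d$, these triples form a vector bundle over the connected manifold
$\{z\neq z'\}$. The covering space is the complement of a proper analytic
subset of this bundle, so it is connected.

Conjugating by these permutations, we find that $H$ contains the minimal
marker automorphisms for every pair of letters. Theorem \ref{thm:ashley}
gives $H=\Aut(\Sigma)$, and Lemma \ref{lem:principal} transfers the
conclusion to $\E^0$.
\end{proof}

\end{document}
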